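# Private fair division from the distance to unfairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Suksompong proved that a connected allocation of $m$ items to $n$ agents with monotone utilities can be chosen with $\varepsilon$-differential privacy so that, with probability at least $1-\beta$, it is envy-free up to $O(1+(n\log(mn)+\log(1/\beta))/\varepsilon)$ items. We give a one-page proof whose only outside ingredient is Sperner's lemma on the standard triangulation. The algorithm scores an allocation by the number of items whose values must change to make it unfair. The same idea gives a short, non-recursive proof of their proportionality theorem, with a slightly better bound and stronger privacy.

## 1. Introduction

### Definitions

There are $n\ge2$ agents (the case $n=1$ is trivial) and items $M=\{1,\dots,m\}$, where $m\ge1$. A *profile* $u=(u_1,\dots,u_n)$ consists of monotone functions $u_i:2^M\to\mathbb R_{\ge0}$. An *allocation* is an ordered partition $A=(A_1,\dots,A_n)$ of $M$. It is:

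- *connected* if every $A_i$ is an interval, possibly empty;
- *EF$c$* if for all $i,j$ there is $S\subseteq A_j$ with $|S|\le c$ and $u_i(A_i)\ge u_i(A_j\setminus S)$;
- *PROP$c$* if for all $i$ there is $S\subseteq M\setminus A_i$ with $|S|\le c$ and $u_i(A_i)+u_i(S)\ge u_i(M)/n$.

Two utility functions *agree off* $D\subseteq M$ if they are equal on all subsets of $M\setminus D$. Two profiles agree off $D$ if this holds for every agent. They are *neighbours* if they agree off a single item.

An algorithm is *$\varepsilon$-private* if the probabilities of each output on neighbouring profiles differ by a factor of at most $e^\varepsilon$. This implies the (agent × item)-level $\varepsilon$-differential privacy of [MS], in which only one agent may change her utility for the item.

### Known results

Manurangsi and Suksompong [MS] gave (agent × item)-level $\varepsilon$-private algorithms that, with probability at least $1-\beta$, output a connected allocation that is:

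- EF$c$ with $c=O\big(1+\frac{n\log(mn)+\log(1/\beta)}{\varepsilon}\big)$, for monotone utilities (Theorem 4.1, their main algorithmic result);
- PROP$c$ with $c=O\big(\log n+\frac{\log(mn/\beta)}{\varepsilon}\big)$, for additive utilities (Theorem 4.7).

They also proved lower bounds, which we do not revisit. Their Theorem 4.1 relies on the existence of connected EF2 allocations, due to Bilò et al. [B+] and improved to EF1 by Igarashi [I].

Dupré la Tour [D] recently obtained EF$c$ with $c=O(\sqrt n+\log^3m)$ for fixed $\varepsilon$, but for additive utilities and without connectivity. For connected allocations he lists the bound of [MS] as the best known. We know of no other proof of either theorem of [MS].

### Results

Let $\varepsilon>0$ and $\beta\in(0,1]$.

**Theorem 1.** *For monotone utilities, there is an $\varepsilon$-private algorithm whose output is always connected and is EF$c$ with probability at least $1-\beta$, where*
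$$c=2k+2,\qquad k=\Big\lfloor \frac2\varepsilon\ln\frac{(m+1)^n}{\beta}\Big\rfloor .$$

**Theorem 2.** *For additive utilities, there is an $\varepsilon$-private algorithm whose output is always connected and is PROP$c$ with probability at least $1-\beta$, where*
$$c=2k+1,\qquad k=\Big\lceil \frac{24}\varepsilon\ln\frac{3mn^2}{\beta}\Big\rceil .$$

Since $m+1\le mn$, Theorem 1 implies [MS, Theorem 4.1] for all parameters. Theorem 2 implies [MS, Theorem 4.7].

### What is new

The main contribution is the proofs, which are simpler in three ways.

1. **The score needs no sensitivity analysis.** In [MS], the score trades an envy parameter against a truncation parameter, and two lemmas (4.4 and 4.6) show that it has low sensitivity. Our score is a distance, so low sensitivity is the triangle inequality.
2. **No fair-division theorem is imported.** The EF2 theorem used in [MS] is proved in [B+] by Sperner's lemma on a refined grid, where knives may cover items. For us the plain integer grid suffices. Moving a cut by one position costs no more than changing the value of one item, so a single chain of inequalities absorbs both errors.
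3. **Proportionality needs no recursion.** In [MS], the ordinary moving knife is set aside because composing $n$ rounds loses a factor of $n$. They instead use recursive halving with a geometric schedule of privacy budgets, and track the error through all levels. With a weighted distance as the score, the ordinary moving knife loses only a factor of 2.

Theorem 2 also removes the additive $\log n$, and it protects all agents' values for an item at once. (The envy-freeness proof of [MS] already gives this stronger privacy, although it is not stated there.)

### Credit

The truncated utility
$$w^{-t}(S)=\min_{|T|\le t}w(S\setminus T)$$
is from [MS]. We use it only in the analysis, and we use none of their lemmas. Sampling with exponential weights is due to McSherry and Talwar [MT]. Using a distance as a private score is a known principle [DL, TS, AD, AUZ]. The labelling in Section 2 is the Simmons–Su argument [S], as adapted to grids in [DQS, B+]. Section 3 uses the Dubins–Spanier knife [DS] and the noise-shifting proof of the sparse vector technique [DR, §3.6], restarted on disjoint segments as in [DNRR].

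## 2. Envy-freeness

The theorem reduces to a deterministic statement: nearby profiles have a common fair allocation.

**Lemma 3.** *For every profile $u$ and integer $k\ge0$, some connected allocation is EF$(2k+2)$ for every profile that agrees with $u$ off a set of at most $k$ items.*

### Proof of Theorem 1

For a connected allocation $A$, define the *margin*
$$r_A(u)=\min\big\{|D| : A\text{ is not EF}c\text{ for some profile agreeing with }u\text{ off }D\big\},$$
capped at $k+1$. (It is $k+1$ if there is no such $D$.) The algorithm is:

> Output a connected allocation $A$ with probability proportional to $e^{\varepsilon r_A(u)/2}$.

*Privacy.* Suppose that $u'$ agrees with $u$ off $\{g\}$. A profile that agrees with $u$ off $D$ agrees with $u'$ off $D\cup\{g\}$. By symmetry, $|r_A(u)-r_A(u')|\le1$. So each weight, and hence the total weight, changes by a factor of at most $e^{\varepsilon/2}$. Each probability changes by a factor of at most $e^\varepsilon$.

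*Fairness.* A connected allocation is determined by listing, for each agent, her first item or "none". So there are at most $(m+1)^n$ of them. Those that are not EF$c$ for $u$ have margin $0$ and weight $1$. The allocation of Lemma 3 has margin $k+1$ and weight $e^{\varepsilon(k+1)/2}\ge(m+1)^n/\beta$. The failure probability is therefore at most $\beta$. ∎

### Proof of Lemma 3

We use two textbook facts.

- **Sperner's lemma.** Triangulate an $(n-1)$-simplex with facets $F_1,\dots,F_n$. Label the vertices by $1,\dots,n$ so that label $p$ never occurs on $F_p$. Then some cell carries all $n$ labels.
- **The Freudenthal–Kuhn triangulation** [K]. The simplex $\{0\le x_1\le\dots\le x_{n-1}\le m\}$ has a triangulation whose vertices are its integer points. The $n$ vertices of each cell are obtained by starting from a lowest vertex and increasing the $n-1$ coordinates by $1$, one at a time in some order.

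*The allocation.* Put $x_0=0$ and $x_n=m$. A vertex $x$ cuts $M$ into the pieces $\{x_{p-1}+1,\dots,x_p\}$ for $p=1,\dots,n$. Its *owner* is the agent $i\equiv x_1+\dots+x_{n-1}\pmod n$, so every cell has $n$ different owners.

The owner $i$ labels $x$ by the index of a piece that maximizes $u_i^{-(k+1)}$. She chooses a nonempty piece, which is possible by monotonicity. Then label $p$ never occurs on the facet $x_{p-1}=x_p$, so some cell carries all $n$ labels. Cut $M$ at the lowest vertex of this cell, and give each agent the piece whose index she chose. Call this allocation $A$.

*Its fairness.* Fix agents $i,j$. At the vertex of the cell owned by $i$, let $B_i,B_j$ be the pieces with the same indices as $A_i,A_j$. Each cut has moved right by at most one position, so
$$|B_i\setminus A_i|\le1,\qquad |A_j\setminus B_j|\le1 .$$
Since $i$ chose $B_i$, there is a set $T$ with $|T|\le k+1$ and $u_i^{-(k+1)}(B_i)\ge u_i(B_j\setminus T)$.

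Let $v$ agree with $u$ off $D$, where $|D|\le k$. Then
$$v_i(A_i)\ \ge\ u_i(A_i\setminus D)\ \ge\ u_i^{-(k+1)}(B_i)\ \ge\ u_i(B_j\setminus T)\ \ge\ v_i\big(B_j\setminus(T\cup D)\big).$$
The first and last steps use monotonicity and agreement off $D$. The second holds because $A_i\setminus D$ contains all but at most $k+1$ items of $B_i$. The final set contains all but at most $1+(k+1)+k$ items of $A_j$. Hence $A$ is EF$(2k+2)$ for $v$. ∎

This completes the proof of the main theorem.

*Remark.* The case $k=0$ of Lemma 3 is the existence statement that [MS] import from [B+]. If one is content to cite it, Lemma 3 takes one line. Let $A$ be connected and EF2 for $(u_i^{-k})_i$. Then $v_i(A_i)\ge u_i^{-k}(A_i)\ge u_i^{-(k+2)}(A_j)\ge v_i^{-(2k+2)}(A_j)$.

## 3. Proportionality

In this section all utilities are additive, and $k$ and $c=2k+1$ are as in Theorem 2.

Call a set $I$ *fair* for a utility function $w$ if $w(I\cup S)\ge w(M)/n$ for some $S$ with $|S|\le c$. Supersets of fair sets are fair. An allocation is PROP$c$ exactly when every bundle is fair for its recipient.

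We again measure the distance to unfairness, but now a change outside $I$ costs only $1/n$. Put
$$\|D\|_I=|D\cap I|+\frac{|D\setminus I|}{n},$$
and define
$$r_I(w)=\min\big\{\|D\|_I : I\text{ is not fair for some additive }v\text{ agreeing with }w\text{ off }D\big\},$$
capped at $k$. If $I$ is not fair for $w$, then $r_I(w)=0$. As in Section 2, if $w$ and $w'$ agree off $\{g\}$, then
$$|r_I(w)-r_I(w')|\le\begin{cases}1&\text{if }g\in I,\\ 1/n&\text{if }g\notin I.\end{cases}\tag{1}$$

**Lemma 4.** *Let $I_1,\dots,I_q$, with $1\le q\le n$, be disjoint sets covering all but at most $n$ items. For every additive $w$, one of these sets $I$ has $r_I(w)=k$.*

*Proof.* Let $I$ be one of the sets that maximizes $w^{-k}$. For each other set $I_p$, choose $T_p\subseteq I_p$ with $|T_p|\le k$ and $w(I_p\setminus T_p)\le w^{-k}(I)$. Let $v$ agree with $w$ off $D$, where $\|D\|_I\le k$. We show that $I$ is fair for $v$.

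Let $R\subseteq M\setminus I$ be the union of the sets $T_p$, the set $D\setminus I$, and the uncovered items. Then $|R|\le nk+nk+n=nc$. Since $|D\cap I|\le k$, each other set $I_p$ satisfies
$$v(I_p\setminus R)\le w(I_p\setminus T_p)\le w^{-k}(I)\le w(I\setminus D)\le v(I).$$
Summing gives $v(M)\le n\,v(I)+v(R)$. Split $R$ into $n$ parts of size at most $c$. The most valuable part $S$ satisfies $v(I)+v(S)\ge v(M)/n$. ∎

### Proof of Theorem 2

For $1\le t,i\le n$ and $0\le \ell\le m$, draw independent variables $Z_t$ and $Y_{t,i,\ell}$ with density proportional to $e^{-\varepsilon|z|/6}$. Run the following rounds $t=1,\dots,n$.

> Go through the prefixes $I$ of the unallocated items in order of length, starting with the empty prefix. For each prefix, go through the agents $i$ not yet served, in order, and test whether
> $$r_I(u_i)+Y_{t,i,|I|}>k/2+Z_t .$$
> At the first success, give $I$ to agent $i$ and end the round. If no test in the round succeeds, abort and output a fixed connected allocation.

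After round $n$, add any leftover items to the bundle assigned last. The output is always connected.

*Privacy.* Let $u$ and $u'$ agree off $\{g\}$. Fix a complete sequence of test outcomes. It determines both the tests performed and the output.

For each round $t$ that is played, let $J_t$ be the longest prefix tested. Put $\delta_t=1$ if $g\in J_t$, and $\delta_t=1/n$ otherwise. The sets $J_t$ are disjoint, so $\sum_t\delta_t\le2$. By (1), every margin tested in round $t$ differs by at most $\delta_t$ between $u$ and $u'$.

Add $\delta_t$ to $Z_t$, and add $2\delta_t$ to the variable $Y$ of the successful test of round $t$, if there is one. Tests that failed on $u$ now fail on $u'$, and tests that succeeded on $u$ now succeed on $u'$. So this fixed translation maps every noise vector producing our sequence on $u$ to one producing it on $u'$.

The translation has $\ell_1$-norm at most $3\sum_t\delta_t\le6$, so it changes the noise density by a factor of at most $e^\varepsilon$. Thus each sequence, and hence each output, is at most $e^\varepsilon$ times as likely on $u$ as on $u'$.

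*Fairness.* There are at most $3mn^2$ noise variables. Each has absolute value at least $k/4$ with probability $e^{-\varepsilon k/24}\le\beta/(3mn^2)$. So with probability at least $1-\beta$, all are smaller than $k/4$ in absolute value. In that event, every test with margin $0$ fails and every test with margin $k$ succeeds. In particular, every bundle handed out is fair for its recipient.

It remains to rule out an abort in this event. Suppose that a round aborts, and take an agent not yet served. She failed the test on the whole remaining interval. She also failed it on each nonempty earlier bundle with its last item removed. These are at most $n$ disjoint sets covering all but at most $n-1$ items. By Lemma 4, one of them has margin $k$ for her, a contradiction. ∎

## 4. Computing the margins

The theorems make no claim about running time. However, the margins are defined by quantifying over infinitely many utility functions, so we check that they can be computed.

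**Envy-freeness.** Fix $A$, $D$, agents $i\ne j$, and a number $L>u_i(M)$. To decide whether a change on $D$ can make $i$ violate EF$c$ towards $j$, it suffices to test the single monotone function
$$v^*(S)=u_i(S\setminus D)+L\cdot\mathbf 1[S\cap D\cap A_j\ne\emptyset].$$
Indeed, let $v$ be any monotone function agreeing with $u_i$ off $D$. Then $v^*(A_i)\le v(A_i)$. Each $S\subseteq A_j$ has either $v^*(S)=v(S)$ or $v^*(S)\ge L>v^*(A_i)$. So a violation for $v$ is also a violation for $v^*$.

Enumerating $D$ and the deleted sets therefore computes $r_A(u)$ with $n^2(m+1)^{O(c)}$ value queries. As in [MS], the resulting algorithm is an exhaustive search.

**Proportionality.** The most valuable set of at most $c$ items outside $I$ has value $\min_{\theta\ge0}\big(c\theta+\sum_{g\notin I}(v(g)-\theta)_+\big)$. So $I$ is not fair for $v$ exactly when, for some $\theta\ge0$,
$$\sum_{g\in I}\Big(\frac1n-1\Big)v(g)+\sum_{g\notin I}\Big(\frac{v(g)}n-(v(g)-\theta)_+\Big)-c\theta>0 .$$
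Given $D$ and $\theta$, the left side is maximized by taking $v(g)=0$ on $D\cap I$ and $v(g)=\theta$ on $D\setminus I$. The result is piecewise linear in $\theta$, with breakpoints among the values $w(g)$. Its final slope is $|D\setminus I|/n-c$, which is negative when $\|D\|_I\le k$.

Hence it suffices to try $\theta\in\{0,w(1),\dots,w(m)\}$. For each such $\theta$ and each pair of sizes $|D\cap I|$ and $|D\setminus I|$, the best $D$ is found by sorting the gains of the individual items. So the algorithm of Theorem 2 uses polynomially many arithmetic operations and noise samples.
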